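\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title[Subsystems of intermediate entropies]
{Subsystems of intermediate entropies for dynamical systems with the approximate product property}
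\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a system with the approximate product property and an upper semi-continuous entropy map, we show that every intermediate entropy or pressure is attained exactly by a compact invariant set whose invariant measures lie in a prescribed neighborhood. If the system is asymptotically entropy expansive, the set can be chosen minimal for Lebesgue almost every value. This is optimal: any null set of values can be missed by the minimal sets of a subshift with the approximate product property. Without semi-continuity even approximate realization fails, already for finite entropy.
\end{abstract}

\maketitle

\section{Introduction}

Katok's horseshoes \cite{Ka} give a $C^{1+\al}$ surface diffeomorphism ergodic measures of all entropies below the topological entropy, and he conjectured the same in every dimension. See \cite{Sun} for the history and \cite{LT} for recent developments. One may ask for more: is each intermediate value the entropy of a compact invariant set, or even of a minimal set?

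For full shifts Grillenberger \cite{Gr} constructed strictly ergodic subsystems of any smaller entropy. Burguet \cite{Bu} showed that a subshift with specification contains a copy of every aperiodic subshift of smaller entropy. Under shadowing assumptions, minimal sets and semi-horseshoes with controlled entropy were found by Li and Oprocha \cite{LO} and by Oprocha and Rego \cite{OR}; see also \cite{AOR}. Recently Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ} obtained strictly ergodic subsystems with prescribed entropy and averages. They treat transitive expansive systems with shadowing, countable Markov shifts, and subshifts whose language is edit approachable by a collection with specification.

In this article we study the question for the approximate product property of Pfister and Sullivan \cite{PS}, which allows mistakes both in the traced orbit segments and in their timing. Here the known results on invariant sets are approximate. They are due to Sun \cite{Sun} and have been extended to amenable groups in \cite{LCZ,ZR}.

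A \emph{system} $(X,f)$ is a continuous self-map of a compact metric space, and a \emph{subsystem} is a nonempty compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$. We write $\cm(\Lambda,f)$ for its invariant probability measures. Let $\Phi=\{\phi_n\}$ be an asymptotically additive potential, for instance the Birkhoff sums of a continuous function. Put
$$\chi_\Phi(\mu):=\lim_{n\to\infty}\frac1n\int\phi_n\,d\mu,\qquad P_\Phi(\mu):=h_\mu(f)+\chi_\Phi(\mu).$$
Let $P(\Lambda)$ be the topological pressure of $\Phi$ on $\Lambda$, and let $P_{\inf}:=\inf P_\Phi$. For $\Phi=0$, $P(\Lambda)$ is the topological entropy $h(\Lambda,f)$. The first three notions below come from \cite{Sun}.

\begin{definition}
\begin{enumerate}
\item A measure $\mu\in\cm(X,f)$ is \emph{entropy-approximable} if, given a neighborhood $U$ of $\mu$, $h\in(0,h_\mu(f))$ and $\beta>0$, some subsystem $\Lambda$ has $\cm(\Lambda,f)\subset U$ and $h<h(\Lambda,f)<h+\beta$.
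\item The system is \emph{entropy-generic} if, for each $\al\in[0,h(f))$, the ergodic measures of entropy $\al$ are residual in $\{\mu:h_\mu(f)\ge\al\}$.
\item It is \emph{pressure-generic} for $\Phi$ if, for each $\al\in(P_{\inf},P(X))$, the ergodic measures of pressure $\al$ are residual in
$$\mathscr P^\al:=\{\mu\in\cm(X,f):\chi_\Phi(\mu)\le\al\le P_\Phi(\mu)\}.$$
\item A subsystem $\Lambda$ \emph{realizes $\al$ in $U$} if $\cm(\Lambda,f)\subset U$ and $P(\Lambda)=\al$.
\end{enumerate}
\end{definition}

Sun's main theorem \cite[Theorem 1.3]{Sun} says that (1)--(3) hold for every asymptotically entropy expansive system with the approximate product property. Our first theorem removes the error $\beta$ in (1), under a weaker hypothesis. Throughout, an upper semi-continuous entropy map is understood to be finite.

\begin{theorem}\label{thexact}
Let $(X,f)$ have the approximate product property and an upper semi-continuous entropy map, and let $\Phi$ be an asymptotically additive potential. Let $U$ be a neighborhood of $\mu\in\cm(X,f)$ and let
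$$\chi_\Phi(\mu)<\al_-<\al_+<P_\Phi(\mu).$$
Then there is an increasing family of subsystems $\Lambda_\al$, $\al\in[\al_-,\al_+]$, such that $\Lambda_\al$ realizes $\al$ in $U$.
\end{theorem}

In particular, every number in $(0,h(f)]$ is the entropy of a subsystem. Under Sun's own hypotheses we obtain minimal sets.

\begin{theorem}\label{thmin}
Let $(X,f)$ be asymptotically entropy expansive with the approximate product property, and let $\Phi$ be an asymptotically additive potential. There is a set $N\subset\RR$ of Lebesgue measure zero with the following property. For every $\mu\in\cm(X,f)$, every neighborhood $U$ of $\mu$ and every
$$\al\in\bigl(\chi_\Phi(\mu),P_\Phi(\mu)\bigr)\setminus N,$$
some minimal subsystem realizes $\al$ in $U$.
\end{theorem}

The two genericity statements are strengthened accordingly.

\begin{corollary}\label{corgen}
Assume the hypotheses of Theorem \ref{thexact} and $h(f)>0$.
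\begin{enumerate}
\item For $\al\in(P_{\inf},P(X))$, the ergodic measures $\nu$ with $P_\Phi(\nu)=P(\supp\nu)=\al$ are dense in $\mathscr P^\al$. If the system is asymptotically entropy expansive and $\al\notin N$, then those with minimal support are already dense.
\item The system is entropy-generic and pressure-generic.
\end{enumerate}
\end{corollary}

These results apply to all the asymptotically entropy expansive systems listed in \cite[Section 1]{Sun}, among them all ergodic toral automorphisms.

In view of \cite{Gr,Bu,HLTYZ}, one would hope that the approximate product property yields strictly ergodic subsystems of every entropy in $[0,h(f))$. This is false, and the theorems above are sharp in the following sense.

\begin{theorem}\label{thsharp}
\begin{enumerate}
\item For every set $N\subset\RR$ of Lebesgue measure zero there are subshifts with the approximate product property, of arbitrarily large entropy, in which no minimal subsystem has entropy in $N$. Moreover, none of their subsystems has zero entropy or is uniquely ergodic.
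\item There are $c>0$ and a system of finite entropy with the approximate product property all of whose subsystems have entropy at least $c$.
\end{enumerate}
\end{theorem}

Thus the sets of intermediate entropies that minimal subsystems can avoid are exactly the null sets, residual ones included. Part (1) also shows that Theorem \ref{thexact} fails at $\al=\chi_\Phi(\mu)$. The measure of maximal entropy of a full shift shows that it fails at $\al=P_\Phi(\mu)$. By part (2), semi-continuity cannot be dropped from Theorem \ref{thexact}, nor even from its approximate form. We do not know whether semi-continuity suffices in Theorem \ref{thmin}.

Exact values are usually reached by nesting horseshoes, as in \cite{Gr,HLTYZ}. Here the mistakes in tracing add an unknown amount of entropy. They cannot be reduced by tracing again, because a subsystem need not inherit the approximate product property. We therefore fix a single extension of a full shift and keep its extra entropy. Convexity controls this entropy in Theorem \ref{thexact}, and a monotonicity argument controls it in Theorem \ref{thmin}.

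Section \ref{secpre} collects preliminaries and Section \ref{secsh} constructs the extension. Theorem \ref{thexact} is proved in Section \ref{secexact}, Theorem \ref{thmin} and Corollary \ref{corgen} in Section \ref{secmin}, and Theorem \ref{thsharp} in Section \ref{secex}.

\section{Preliminaries}\label{secpre}

\subsection{Topological entropy and expansiveness}
Let $d_n(x,y):=\max_{0\le j<n}d(f^jx,f^jy)$. An \emph{$(n,\ep)$-ball} is an open $d_n$-ball of radius $\ep$. For $K\subset X$, let $h(K,f,\ep)$ be the upper exponential growth rate of the maximal size of an $(n,\ep)$-separated subset of $K$, and let $h(K,f):=\sup_\ep h(K,f,\ep)$. Put
$$\Gamma_\ep(x):=\{y:d(f^jx,f^jy)<\ep\text{ for all }j\ge0\},\qquad h^*(f,\ep):=\sup_xh(\Gamma_\ep(x),f).$$
The system is \emph{asymptotically entropy expansive} if $h^*(f,\ep)\to0$ as $\ep\to0$. Its entropy map is then upper semi-continuous \cite{Mi}.

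\subsection{Invariant measures and pressure}
Fix a metric $D$ for the weak-$*$ topology on probability measures such that $D(\sum c_i\mu_i,\sum c_i\nu_i)\le\sum c_iD(\mu_i,\nu_i)$ for convex combinations \cite[Theorem 6.4]{Wa}. Let $D^*$ be the diameter of this space and let $\cE(x,n):=\frac1n\sum_{j<n}\delta_{f^jx}$. The entropy map is affine, and the ergodic measures form a $G_\delta$ subset of $\cm(X,f)$.

\begin{proposition}\label{prknown}
\begin{enumerate}
\item \cite{FH} The map $\chi_\Phi$ is continuous and affine, and $P(\Lambda)=\sup\{P_\Phi(\mu):\mu\in\cm(\Lambda,f)\}$ for every subsystem $\Lambda$.
\item \cite{LW} If $q:(X_1,f_1)\to(X_2,f_2)$ is a factor map, then every invariant measure of $f_2$ lifts to one of $f_1$, and for $\la\in\cm(X_1,f_1)$,
$$h_{q\la}(f_2)\le h_\la(f_1)\le h_{q\la}(f_2)+\sup_yh(q^{-1}y,f_1).$$
\item \cite[Theorem 1.1]{Ka} Let $r_\mu(n,\ep)$ be the least number of $(n,\ep)$-balls whose union has measure greater than $\frac12$. If $\mu$ is ergodic, then $h_\mu(f)=\lim_{\ep\to0}\liminf_n\frac1n\ln r_\mu(n,\ep)$.
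\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemusc}
If the entropy map is upper semi-continuous, then $\Lambda\mapsto P(\Lambda)$ is upper semi-continuous in the Hausdorff metric. In particular $P(\bigcap_k\Lambda_k)=\lim_kP(\Lambda_k)$ for decreasing subsystems $\Lambda_k$.
\end{lemma}

\begin{proof}
If $\Lambda_k\to\Lambda$ and $\mu_k$ maximizes $P_\Phi$ on $\cm(\Lambda_k,f)$, then all limit points of $(\mu_k)$ lie in $\cm(\Lambda,f)$. Now use the upper semi-continuity of $P_\Phi$.
\end{proof}

\subsection{The approximate product property}

\begin{definition}
The system has the \emph{approximate product property} if the following holds for all $\delta_1,\delta_2,\ep>0$ and all sufficiently large $n$. For every sequence $(x_k)_{k\ge0}$ in $X$ there are $z\in X$ and integers $0=t_0<t_1<\cdots$ such that, for each $k$, $n\le t_{k+1}-t_k<(1+\delta_1)n$ and
$$\bigl|\{0\le j<n:d(f^{t_k+j}z,f^jx_k)>\ep\}\bigr|<\delta_2n.$$
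\end{definition}

\begin{proposition}\label{prapp}
Let $(X,f)$ have the approximate product property, let $U$ be a neighborhood of $\mu\in\cm(X,f)$ and let $h<h_\mu(f)$.
\begin{enumerate}
\item \cite[Theorem 2.1]{PS} $U$ contains an ergodic measure of entropy greater than $h$.
\item \cite[Theorem 1.2]{Sun} If $h,\beta,\ep>0$, there are a subsystem $\Lambda$ and $\gamma\in(0,\ep)$ with $\cm(\Lambda,f)\subset U$ and $h(\Lambda,f,\gamma)<h+\beta$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemzero}
If $(X,f)$ has the approximate product property and $h(f)>0$, then the ergodic measures of zero entropy are dense in $\cm(X,f)$.
\end{lemma}

\begin{proof}
The set $O_k$ of invariant $\mu$ with $r_\mu(n,1/k)<e^{n/k}$ for some $n\ge k$ is open. Measures of positive entropy are dense, so by Proposition \ref{prapp}(2) each nonempty open set contains $\cm(\Lambda,f)$ for a subsystem with $h(\Lambda,f,\gamma)<1/k$ and $\gamma<1/k$. For large $n$ such a $\Lambda$ is covered by fewer than $e^{n/k}$ $(n,1/k)$-balls. Hence $O_k$ is dense. By Proposition \ref{prapp}(1) and Baire's theorem, the ergodic measures in $\bigcap_kO_k$ are dense. They have zero entropy by Proposition \ref{prknown}(3).
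\end{proof}

\section{Semi-Horseshoes}\label{secsh}

A semi-horseshoe usually means a subsystem of an iterate that factors onto a full shift; see \cite{HLT,OR}. We need to allow a variable return time. For a finite set $A$, let $\sigma$ be the shift on $\Sigma_A:=A^{\NN}$.

\subsection{Measures and refinements}

\begin{definition}
A \emph{semi-horseshoe} $\sH=(Z,r,A,\pi)$ consists of a compact set $Z\subset X$, a continuous function $r:Z\to\ZZ^+$ such that $Tz:=f^{r(z)}z$ maps $Z$ into itself, and a factor map $\pi:(Z,T)\to(\Sigma_A,\sigma)$. With $R:=\max r$, its \emph{rate} is $\rho(\sH):=R^{-1}\ln|A|$.
\end{definition}

For a subsystem $W$ of $(Z,T)$ and $\la\in\cm(Z,T)$ put
$$\widehat W:=\bigcup_{j\ge0}f^jW,\qquad \bar r(\la):=\int r\,d\la,\qquad \hat\la:=\frac1{\bar r(\la)}\int r(z)\,\cE(z,r(z))\,d\la(z).$$
The map $\la\mapsto\hat\la$ is continuous and $\la\mapsto\bar r(\la)\hat\la$ is affine. We write $\Lambda(\sH):=\widehat Z$ and $P(\sH):=P(\Lambda(\sH))$.

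\begin{lemma}\label{lemlift}
$\widehat W$ is a subsystem of $(X,f)$, $\cm(\widehat W,f)=\{\hat\la:\la\in\cm(W,T)\}$, and $h_\la(T)=\bar r(\la)h_{\hat\la}(f)$.
\end{lemma}

\begin{proof}
Consider the tower $\{(z,j):z\in W,\ 0\le j<r(z)\}$ over $(W,T)$. Its invariant measures are the normalized lifts of the measures $\la\in\cm(W,T)$, and their entropies are $h_\la(T)/\bar r(\la)$ by Abramov's formula \cite{Ab}. The map $(z,j)\mapsto f^jz$ is a factor map onto $\widehat W$ and sends the lift of $\la$ to $\hat\la$. A point $(z,j)$ over $x$ reaches $(f^ix,0)$ after $i=r(z)-j\le R$ steps. So the $R$-th image of a fibre has at most $R$ points, and fibres have zero entropy. Apply Proposition \ref{prknown}(2).
\end{proof}

For nonempty $B\subset A^n$ we regard $\Sigma_B$ as a subset of $\Sigma_A$ and put $Y_B:=\bigcup_{i<n}\sigma^i\Sigma_B$. Lemma \ref{lemlift}, applied to the shift with constant return time $n$, shows that the \emph{averaging map} $\nu\mapsto\frac1n\sum_{i<n}\sigma^i\nu$ sends $\cm(\Sigma_B,\sigma^n)$ onto $\cm(Y_B,\sigma)$ and divides entropy by $n$. In particular $h(Y_B,\sigma)=\frac1n\ln|B|$. For a word $w$, let $m_w$ be the invariant measure on the orbit of $www\cdots$.

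\begin{lemma}\label{lemwords}
Let $K\subset\cm(\Sigma_A,\sigma)$ be compact and convex, and let $B_n:=\{w\in A^n:m_w\in K\}$.
\begin{enumerate}
\item If $V\supset K$ is open, then $\cm(Y_B,\sigma)\subset V$ for all large $n$ and all nonempty $B\subset B_n$.
\item If $K$ is a neighborhood of $\nu$, then $\liminf_n\frac1n\ln|B_n|\ge h_\nu(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On cylinders of length $k$, the average of $\nu'\in\cm(\Sigma_B,\sigma^n)$ differs by at most $k/n$ from $\sum_{w\in B}\nu'[w]\,m_w\in K$. This gives (1). In (2) we may assume that $\nu$ is ergodic, by Proposition \ref{prapp}(1) for the full shift. The claim then follows from the Birkhoff and Shannon--McMillan--Breiman theorems.
\end{proof}

A \emph{refinement} of $\sH$ is a semi-horseshoe $(Z',\sum_{i<n}r\circ T^i,B,\pi)$, where $B\subset A^n$ and $Z'\subset Z$ is a compact $T^n$-invariant set with $\pi Z'=\Sigma_B$. Its rate is at least $\frac1{nR}\ln|B|$. Refining is transitive, and it does not increase $\Lambda(\sH)$ or $P(\sH)$. Let $\sH[B]$ be the refinement with $Z'=\pi^{-1}\Sigma_B$. By Lemma \ref{lemlift}, every invariant measure on $\Lambda(\sH[B])$ is of the form $\hat\la$ with $\la\in\cm(Z,T)$ and $\pi\la\in\cm(Y_B,\sigma)$.

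\subsection{Construction}

We take the set of all points tracing sequences from a finite alphabet, as in \cite{PS} and \cite[Section 4]{Sun}. The alphabet is chosen so that a tracing point determines both the sequence and the times. Markers serve a similar purpose in \cite{Bu,HLT}.

\begin{proposition}\label{prsh}
Let $(X,f)$ have the approximate product property. Let $U\subset\cm(X,f)$ be open and convex, let $\mu_0,\mu_1\in U$ be ergodic with $h_{\mu_0}(f)>0$ and $h_{\mu_1}(f)>t\ge0$, and let $U_0$ be a neighborhood of $\mu_0$. Then there are a semi-horseshoe $\sH$ and a letter $a_0\in A$ such that
$$\rho(\sH)>t,\qquad\cm(\Lambda(\sH),f)\subset U,\qquad\hat\la\in U_0\text{ whenever }\pi\la=m_{a_0}.$$
\end{proposition}

\begin{proof}
Choose $\eta>0$ such that the invariant measures within $2\eta$ of the segment $[\mu_0,\mu_1]$ lie in $U$, and those within $2\eta$ of $\mu_0$ lie in $U_0$. Choose a finite Borel partition $\cQ$, with boundaries null for both measures, such that $h_0:=h_{\mu_0}(f,\cQ)>0$ and $h_1:=h_{\mu_1}(f,\cQ)>t$.

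For $\delta>0$ and $0\le s\le\delta n$, say that a pair $(u,v)$ of words in $\cQ^n$ \emph{overlaps with lag $s$} if $u_{j+s}\ne v_j$ for at most $4\delta n$ indices $0\le j<n-s$. Either word is then determined by the other, by $s$, by the set of these indices and by at most $5\delta n$ letters. A word that overlaps itself with a positive lag is determined by the last three data alone. So there is $\theta=\theta(\delta)>0$, tending to $0$ with $\delta$, such that for large $n$:
\begin{itemize}
\item at most $e^{\theta n}$ words overlap a given word, in either order;
\item at most $e^{\theta n}$ words overlap themselves with a positive lag.
\end{itemize}
Fix $\delta$ with $h_0>2\theta$, $h_1-2\theta>(1+\delta)t$ and $4\delta D^*<\eta$. Fix $\ep>0$ such that $d(x,y)\le\ep$ implies $D(\delta_x,\delta_y)<\eta/2$, and such that the set $\partial$ of points whose closed $\ep$-ball meets two atoms has measure less than $\delta$ for $\mu_0$ and $\mu_1$.

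Let $G_i$ be the set of $x$ with $D(\cE(x,n),\mu_i)<\eta$ that visit $\partial$ fewer than $\delta n$ times before time $n$. Then $\mu_i(G_i)\to1$. By the Shannon--McMillan--Breiman theorem, for large $n$ the points of $G_i$ have at least $e^{(h_i-\theta)n}$ distinct $\cQ$-names of length $n$. Pick $a_0\in G_0$ whose name does not overlap itself with a positive lag. Add points of $G_1$ to form a maximal set $A\ni a_0$ in which the names of $a,b\in A$ overlap with lag $s$ only if $a=b$ and $s=0$. Maximality gives $(|A|+1)e^{\theta n}\ge e^{(h_1-\theta)n}$, so $\ln|A|>(1+\delta)tn$ for large $n$. We also take $n$ large enough for the approximate product property with constants $\delta,\delta,\ep$.

For $a\in A$ consider the closed set
$$K_a:=\bigl\{x:|\{0\le j<n:d(f^jx,f^ja)>\ep\}|<\delta n\bigr\}.$$
The name of $x\in K_a$ differs from that of $a$ in fewer than $2\delta n$ places. Therefore
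\begin{equation}\label{equnique}
x\in K_a,\quad f^sx\in K_b,\quad 0\le s\le\delta n\quad\Longrightarrow\quad a=b,\ s=0.
\end{equation}
Let $Z$ be the set of $z$ for which there are letters $b_k\in A$ and times $0=t_0<t_1<\cdots$ with $n\le t_{k+1}-t_k<(1+\delta)n$ and $f^{t_k}z\in K_{b_k}$ for all $k$. By \eqref{equnique} and induction on $k$, these data are unique. The triples $(z,(b_k),(t_{k+1}-t_k))$ form a compact set that projects bijectively onto $Z$. So $Z$ is compact, and $r(z):=t_1$ and $\pi(z):=(b_k)$ are continuous. The approximate product property says that $\pi$ is onto. We obtain a semi-horseshoe of rate greater than $t$.

If the first letter of $\pi z$ is $a\in G_i$, then
$$D\bigl(\cE(z,r(z)),\mu_i\bigr)\le\delta D^*+\Bigl(\frac\eta2+\delta D^*\Bigr)+\eta<2\eta.$$
Each $\hat\la$ is an average of these empirical measures. Hence it is within $2\eta$ of $[\mu_0,\mu_1]$, and within $2\eta$ of $\mu_0$ if $\pi\la=m_{a_0}$. Lemma \ref{lemlift} completes the proof.
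\end{proof}

\section{Intermediate Entropies and Pressures}\label{secexact}

\subsection{Convex functions on the full shift}

Call $F:\cm(\Sigma_A,\sigma)\to\RR$ \emph{admissible on} a subshift $Y$ if it takes a negative value on $\cm(Y,\sigma)$ and
$$\sup\{h_\nu(\sigma):\nu\in\cm(Y,\sigma),\ F(\nu)<0\}<h(Y,\sigma).$$
In that case $F\ge0$ at any measure of maximal entropy of $Y$.

\begin{proposition}\label{privt}
Let $Q\subset[\al_-,\al_+]$ be a countable set containing both endpoints. For $\al\in Q$ let $F_\al$ be upper semi-continuous, convex and admissible on $\Sigma_A$, and suppose that $F_\al$ is nonincreasing in $\al$. Then there are subshifts $Y_\al$, increasing in $\al\in Q$, such that the maximum of $F_\al$ on $\cm(Y_\al,\sigma)$ is $0$.
\end{proposition}

\begin{proof}
Let $Q'\subset Q$ be finite and contain $\al_\pm$. A \emph{chain} on $Q'$ is an increasing family of nonempty sets $B_\al\subset A^\ell$, $\al\in Q'$, with a common $\ell$, such that $F_\al$ is admissible on $Y_{B_\al}$. Taking $B_{\al_\pm}=A$ gives a first chain. We use two operations.

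\emph{Insertion.} Given $\al\in Q\setminus Q'$, let $\al'$ be the next larger element of $Q'$ and put $B_\al:=B_{\al'}$. The result is a chain, because $\{F_{\al_-}<0\}\subset\{F_\al<0\}\subset\{F_{\al'}<0\}$.

\emph{Shrinking.} Given $\ep>0$, we find a chain $(B'_\al)$ on $Q'$ with $Y_{B'_\al}\subset Y_{B_\al}$ and $F_\al<\ep$ on $\cm(Y_{B'_\al},\sigma)$. After passing to the full shift over $B_{\al_+}$ and composing the functions with the averaging map, we may assume that $\ell=1$.

Let $t_\al<\ln|B_\al|$ be the supremum of entropy on $\{\nu\in\cm(\Sigma_{B_\al},\sigma):F_\al(\nu)<0\}$, and let $\omega$ be the uniform Bernoulli measure on $\Sigma_{B_\al}$. Choose $s\in(0,1)$ with $sF_\al(\omega)<\ep$. Then choose $\nu_0\in\cm(\Sigma_{B_\al},\sigma)$ with $F_\al(\nu_0)<0$ and with entropy so close to $t_\al$ that $\nu_1:=(1-s)\nu_0+s\omega$ has entropy greater than $t_\al$. By convexity $F_\al(\nu_1)<\ep$.

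The set $\{F_\al<\ep\}$ is open and convex. So it contains a compact convex set $K_\al\subset\cm(\Sigma_{B_\al},\sigma)$ that is a relative neighborhood of both $\nu_0$ and $\nu_1$. Since $F_\al$ is nonincreasing in $\al$, we may take convex hulls and assume that $K_\al$ increases with $\al$. Put
$$B'_\al:=\{w\in B_\al^n:m_w\in K_\al\}.$$
These sets increase with $\al$. For large $n$, Lemma \ref{lemwords} gives $F_\al<\ep$ on $\cm(Y_{B'_\al},\sigma)$ and $h(Y_{B'_\al},\sigma)>t_\al$. Applied to a small neighborhood of $\nu_0$, it also gives $w\in B'_\al$ with $F_\al(m_w)<0$. Thus $F_\al$ is admissible on $Y_{B'_\al}$.

Now alternate the two operations, exhausting $Q$ and letting $\ep\to0$. For each $\al\in Q$ we obtain a decreasing sequence of subshifts on which the maximum of $F_\al$ is nonnegative and tends to $0$. Let $Y_\al$ be their intersection. Then $F_\al\le0$ on $\cm(Y_\al,\sigma)$, and by upper semi-continuity a limit point of maximizing measures has $F_\al\ge0$.
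\end{proof}

\subsection{Exact realization}

\begin{proof}[Proof of Theorem \ref{thexact}]
Choose $\kappa>0$ with $t:=\al_+-\chi_\Phi(\mu)+\kappa<h_\mu(f)$. We may assume that $U$ is open and convex and that $\chi_\Phi>\chi_\Phi(\mu)-\kappa$ on $U$. The set $U_0:=\{\nu\in U:P_\Phi(\nu)<\al_-\}$ is open. It is nonempty by Lemma \ref{lemzero}, since $\chi_\Phi(\mu)<\al_-$. Measures of positive entropy are dense, so Proposition \ref{prapp}(1) gives an ergodic $\mu_0\in U_0$ of positive entropy. It also gives an ergodic $\mu_1\in U$ of entropy greater than $t$. Let $\sH$ and $a_0$ be as in Proposition \ref{prsh}.

For $\al\in[\al_-,\al_+]$ and $\nu\in\cm(\Sigma_A,\sigma)$ define
$$F_\al(\nu):=\max\bigl\{\bar r(\la)\bigl(P_\Phi(\hat\la)-\al\bigr):\la\in\cm(Z,T),\ \pi\la=\nu\bigr\}.$$
The expression being maximized is affine and upper semi-continuous in $\la$, and decreasing in $\al$. By compactness $F_\al$ is upper semi-continuous. It is also convex. Indeed, let $\pi\la=s\nu_1+(1-s)\nu_2$ with $0<s<1$. The densities $\psi_i=d\nu_i/d(\pi\la)$ are invariant, so $\la_i:=(\psi_i\circ\pi)\la$ is an invariant lift of $\nu_i$, and $\la=s\la_1+(1-s)\la_2$.

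We have $F_\al(m_{a_0})<0$ by the choice of $U_0$. If $\pi\la=\nu$ and $h_\nu(\sigma)\ge tR$, then Lemma \ref{lemlift} gives
$$P_\Phi(\hat\la)\ge h_\nu(\sigma)/R+\chi_\Phi(\mu)-\kappa\ge\al_+,$$
so $F_\al(\nu)\ge0$. As $tR<\ln|A|$, the function $F_\al$ is admissible on $\Sigma_A$.

Apply Proposition \ref{privt} with $Q$ dense in $[\al_-,\al_+]$. For $\al\in Q$ put $\Lambda_\al:=\widehat{\pi^{-1}Y_\al}$. By Lemma \ref{lemlift}, the maximum of $P_\Phi$ on $\cm(\Lambda_\al,f)$ is exactly $\al$. For $\al\notin Q$ put $\Lambda_\al:=\bigcap_{q\in Q,\,q>\al}\Lambda_q$. Then $P(\Lambda_\al)=\al$ by Lemma \ref{lemusc}. All these sets lie in $\Lambda(\sH)$, so their invariant measures lie in $U$.
\end{proof}

\section{Minimal Subsystems}\label{secmin}

Theorem \ref{thmin} rests on the following estimate, which needs no tracing property.

\begin{proposition}\label{prleb}
Let $\sH$ be a semi-horseshoe in an asymptotically entropy expansive system. Then the set
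$$\cS(\sH):=\{P(\Lambda):\Lambda\subset\Lambda(\sH)\text{ is a minimal subsystem}\}$$
is Lebesgue measurable and $\Leb(\cS(\sH))\ge\rho(\sH)$.
\end{proposition}

In the next two subsections $(X,f)$ is asymptotically entropy expansive.

\subsection{Two refinements}

The first lemma is a relative version of the semi-continuity argument of Bowen and Misiurewicz \cite{Bo,Mi}.

\begin{lemma}\label{lemrel}
For every semi-horseshoe, $\la\mapsto h_\la(T)-h_{\pi\la}(\sigma)$ is upper semi-continuous on $\cm(Z,T)$.
\end{lemma}

\begin{proof}
Fix $\la_0$ and $\ep>0$. Let $\cA$ be the clopen partition of $Z$ by the first letter of $\pi z$. Choose a finite Borel partition $\cQ$ refining $\cA$, with $\la_0$-null boundaries, such that the closure of each atom has $d_R$-diameter less than $\ep$ and $r$ is constant on it.

The pairs $(z,\xi)\in Z\times\cQ^{\NN}$ with $T^iz\in\overline{\xi_i}$ for all $i$ form a compact invariant set. Points paired with the same $\xi$ have the same return times and lie in one set $\Gamma_\ep(z)$. So the fibres of the second projection have entropy at most $Rh^*(f,\ep)$. Lift $\la$ to this set by the itinerary map. Proposition \ref{prknown}(2) then gives
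$$h_\la(T,\cQ)\le h_\la(T)\le h_\la(T,\cQ)+Rh^*(f,\ep).$$
By subadditivity,
$$h_\la(T,\cQ)-h_{\pi\la}(\sigma)=\inf_n\frac1nH_\la\Bigl(\bigvee_{i<n}T^{-i}\cQ\Bigm|\bigvee_{i<n}T^{-i}\cA\Bigr),$$
and each term on the right is continuous at $\la_0$. So the upper limit of our function at $\la_0$ exceeds its value by at most $Rh^*(f,\ep)$. Let $\ep\to0$.
\end{proof}

\begin{lemma}\label{lemlower}
If $0\le u<t<\rho(\sH)$, then $\sH$ has a refinement $\sH'$ with $\rho(\sH')>u$ and $P(\sH')\le P(\sH)-(t-u)$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $t+\kappa<\rho(\sH)$. By Lemmas \ref{lemlift} and \ref{lemrel}, the function
$$g(\la):=\bar r(\la)\bigl(P_\Phi(\hat\la)-P(\sH)\bigr)-h_{\pi\la}(\sigma)$$
is upper semi-continuous. Over the uniform Bernoulli measure $\omega$ we have $g\le-\ln|A|<-R(t+\kappa)$. By compactness, $\omega$ has an open neighborhood $V$ such that $g(\la)<-R(t+\kappa)$ whenever $\pi\la\in V$. For large $n$, Lemma \ref{lemwords} gives $B\subset A^n$ with $\cm(Y_B,\sigma)\subset V$ and
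$$Ru<\tfrac1n\ln|B|<R(u+\kappa).$$
If $\pi\la\in\cm(Y_B,\sigma)$, then $h_{\pi\la}(\sigma)<R(u+\kappa)$, so $\bar r(\la)(P_\Phi(\hat\la)-P(\sH))<-R(t-u)$. Since $\bar r(\la)\le R$, we can take $\sH'=\sH[B]$.
\end{proof}

Call a subsystem \emph{$\ep$-minimal} if it is covered by the open $\ep$-balls around the forward orbit of any one of its points. This property passes to smaller subsystems.

\begin{lemma}\label{lemepmin}
If $t<\rho(\sH)$ and $\ep>0$, then $\sH$ has a refinement $\sH'$ with $\rho(\sH')>t$ such that $\Lambda(\sH')$ is $\ep$-minimal.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that no proper subsystem of $(Z,T)$ is mapped onto $\Sigma_A$. Let $y\in\Sigma_A$ have a dense orbit. Every $z\in\pi^{-1}y$ then has a dense $T$-orbit in $Z$, and hence a dense $f$-orbit in $\Lambda(\sH)$. The set of $z\in Z$ such that the $\ep$-balls around the $f$-orbit of $z$ cover $\Lambda(\sH)$ is open in $Z$. It contains $\pi^{-1}y$, so it contains $\pi^{-1}[w]$ for some prefix $w$ of $y$. Let $B$ consist of the words of length $n$ beginning with $w$. Every orbit in $\Lambda(\sH[B])$ enters $\pi^{-1}[w]$, and $\rho(\sH[B])>t$ for large $n$.
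\end{proof}

\subsection{Measure estimate}

\begin{proof}[Proof of Proposition \ref{prleb}]
The subsystems of $\Lambda(\sH)$ form a compact space in the Hausdorff metric. Those having a subsystem at distance at least $1/j$ form a closed set, so the minimal ones form a $G_\delta$ set. By Lemma \ref{lemusc}, $\cS(\sH)$ is its image under a Borel map. Hence $\cS(\sH)$ is analytic, and so measurable.

For a refinement $\sH'$ of $\sH$ and $0\le t<\rho(\sH')$ put
$$G_{\sH'}(t):=\inf\{P(\sH''):\sH''\text{ refines }\sH',\ \rho(\sH'')>t\}.$$
This number is finite and at most $P(\sH')$, and it does not decrease when $\sH'$ is refined. Lemma \ref{lemlower} gives
\begin{equation}\label{eqexpand}
G_{\sH'}(t)-G_{\sH'}(u)\ge t-u\qquad\text{for }0\le u<t<\rho(\sH').
\end{equation}

Suppose that $\Leb(\cS(\sH))<\rho(\sH)$. Choose an open set $O\supset\cS(\sH)$ and $t_0$ with $\Leb(O)<t_0<\rho(\sH)$. Choose $\theta>0$ so small that the measure $m:=\Leb|_O+\theta\Leb$ satisfies $m([G_\sH(0),P(\sH)])<t_0$. Call a triple $(\sH',u,t)$ with $0\le u<t<\rho(\sH')$ \emph{tight} if
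$$m(J)<t-u,\qquad\text{where }J:=[G_{\sH'}(u),P(\sH')].$$
Thus $(\sH,0,t_0)$ is tight. For a tight triple, \eqref{eqexpand} gives $\Leb(J)\ge t-u>m(J)$, so $J\not\subset O$. Also $\Leb(J)<(t-u)/\theta$. Hence
\begin{equation}\label{eqdist}
\operatorname{dist}\bigl(P(\sH'),\RR\setminus O\bigr)<(t-u)/\theta.
\end{equation}

Given a tight triple $(\sH',u,t)$ and $\ep>0$, we construct another one. Since $m$ has no atoms, one of the two halves $[u',t']$ of $[u,t]$ satisfies
$$m\bigl([G_{\sH'}(u'),G_{\sH'}(t')]\bigr)<t'-u'.$$
By the definition of $G_{\sH'}(t')$, some refinement $\sH''$ of $\sH'$ with $\rho(\sH'')>t'$ has $m([G_{\sH'}(u'),P(\sH'')])<t'-u'$. By Lemma \ref{lemepmin} we may refine further and assume that $\Lambda(\sH'')$ is $\ep$-minimal. As $G_{\sH''}(u')\ge G_{\sH'}(u')$, the triple $(\sH'',u',t')$ is tight.

Iterating with $\ep\to0$, we obtain tight triples $(\sH_k,u_k,t_k)$ with $t_k-u_k=2^{-k}t_0$. The decreasing intersection $\Lambda:=\bigcap_k\Lambda(\sH_k)$ is $\ep$-minimal for every $\ep$, hence minimal. By Lemma \ref{lemusc} and \eqref{eqdist}, $P(\Lambda)=\lim_kP(\sH_k)$ lies in the closed set $\RR\setminus O$. This contradicts $\cS(\sH)\subset O$.
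\end{proof}

\subsection{Almost every value and genericity}

\begin{proof}[Proof of Theorem \ref{thmin}]
For an open set $U$, let $\cS(U)$ be the set of values realized in $U$ by minimal subsystems. Let $\mu\in U$, put $I_\mu:=(\chi_\Phi(\mu),P_\Phi(\mu))$, and suppose that $0<\kappa<h_\mu(f)$. Choose a convex open neighborhood $U'\subset U$ of $\mu$ on which $\chi_\Phi>\chi_\Phi(\mu)-\kappa$ and $P_\Phi<P_\Phi(\mu)+\kappa$. Propositions \ref{prapp}(1) and \ref{prsh}, with $\mu_0=\mu_1$, give a semi-horseshoe with $\cm(\Lambda(\sH),f)\subset U'$ and $\rho(\sH)>h_\mu(f)-\kappa$.

The set $\cS(\sH)\subset\cS(U)$ lies in $[\chi_\Phi(\mu)-\kappa,P_\Phi(\mu)+\kappa]$, an interval of length $h_\mu(f)+2\kappa$. By Proposition \ref{prleb}, its complement in this interval has measure at most $3\kappa$. Letting $\kappa\to0$ shows that $I_\mu\setminus\cS(U)$ is null.

The open set $\bigcup_{\mu\in U}I_\mu$ is a countable union of these intervals, so $N_U:=\bigcup_{\mu\in U}I_\mu\setminus\cS(U)$ is null. Let $N$ be the union of the sets $N_U$ over a countable base of $\cm(X,f)$.
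\end{proof}

\begin{proof}[Proof of Corollary \ref{corgen}]
Let $\al\in(P_{\inf},P(X))$. There are two measures of positive entropy with pressures on opposite sides of $\al$. On the segment joining them entropy is bounded away from zero, so the segment contains $\mu^*$ with $\chi_\Phi(\mu^*)<\al<P_\Phi(\mu^*)$.

Let $U$ be an open set containing $\mu\in\mathscr P^\al$. For small $s>0$, the measure $(1-s)\mu+s\mu^*$ lies in $U$ and satisfies the same strict inequalities as $\mu^*$. Theorem \ref{thexact}, or Theorem \ref{thmin} in the second case of (1), gives a subsystem $\Lambda$ realizing $\al$ in $U$. By semi-continuity and affinity, some ergodic $\nu\in\cm(\Lambda,f)$ has $P_\Phi(\nu)=\al$. Then $P(\supp\nu)=\al$, and $\supp\nu=\Lambda$ if $\Lambda$ is minimal. This proves (1).

The ergodic measures with $P_\Phi\le\al$ form a $G_\delta$ set, so (1) gives pressure-genericity. Taking $\Phi=0$ and using Lemma \ref{lemzero}, we get entropy-genericity, including the value $0$.
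\end{proof}

\section{Examples}\label{secex}

In this section we prove Theorem \ref{thsharp}. Subshifts are now two-sided. We write $\cL(S)$ for the language of $S$, $\cL_n(S)$ for its words of length $n$, and $h(S)$ for its entropy. Every subsystem contains a minimal one, so it suffices to control the minimal subsystems.

\subsection{Construction}

A subshift $S$ has \emph{specification} if there is $g$ such that any two words of $S$ can be joined in $S$ by a word of length $g$. It then has a \emph{synchronizing} word $s$, meaning that $us,sv\in\cL(S)$ implies $usv\in\cL(S)$ \cite{Be}. Any word of $S$ containing $s$ is also synchronizing.

\begin{lemma}\label{leminter}
Let $S$ have specification, let $S^\circ\subset S$ be a subshift, $w\in\cL(S)$ and $\eta>0$. There is a subshift $S'$ with specification such that $S^\circ\subset S'\subset S$, $h(S')<h(S^\circ)+\eta$, and every point of $S'$ not containing $w$ lies in $S^\circ$.
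\end{lemma}

\begin{proof}
Call a point of $S$ \emph{regular} if it is a concatenation of words $acwc'$ with $a\in\cL(S^\circ)$, $|a|\ge M$ and $|c|=|c'|=g$. By specification and compactness, every sequence of such words $a$ is realized by a regular point. Let $S'$ be the closure of the regular points; it contains $S^\circ$. Put $\ell:=|w|+2g$.

A word of $S'$ avoiding $w$ becomes a word of $S^\circ$ when $\ell$ letters are deleted from each end. This gives the last assertion. A word of length $n$ in $S'$ is described by the positions and letters of at most $n/M+2$ pieces $cwc'$ and by the words of $S^\circ$ between them. So $h(S')\to h(S^\circ)$ as $M\to\infty$.

Finally, let $u$ and $v$ occur in regular points. Cut the first point at most $M+\ell$ places after $u$, so that it ends with at least $M$ letters of a word $a$. Cut the second symmetrically before $v$. The two half-lines can be joined in $S$ by a word $c_1wc_1'\,a\,c_2wc_2'$, where $a\in\cL(S^\circ)$ has any prescribed length at least $M$. The result is regular. So $u$ and $v$ can be joined in $S'$ by a word of length exactly $3M+4\ell$.
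\end{proof}

Call a subshift $V\subset S$ \emph{$\delta$-dense} in $S$ if there is a periodic set $I\subset\ZZ$ of density at most $\delta$ such that every point of $S$ agrees outside $I$ with a point of $V$.

Let $\Omega:=\prod_{k\ge1}\cA_k^{\ZZ}$ with the shift map, where the $\cA_k$ are finite and $|\cA_1|\ge2$. Let $p_k$ be the projection onto the first $k$ rows. We obtain our examples as decreasing intersections, a device used for other tracing properties in \cite{CKKK}.

\begin{proposition}\label{prassemble}
Let $\ln|\cA_1|<\bar h\le\infty$ and let $\mathscr C$ be a class of compact shift-invariant subsets of $\Omega$. Suppose that for every $k$, every subshift $S\subset p_k\Omega$ with specification and $0<h(S)<\bar h$, every $w\in\cL(S)$ and every $\delta>0$, there is $Z\in\mathscr C$ such that:
\begin{itemize}
\item $p_kZ$ is $\delta$-dense in $S$ and each of its points contains $w$;
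\item $h(p_mZ)<\bar h$ for all $m$.
\end{itemize}
Then there is a compact shift-invariant $X\subset\Omega$ with the approximate product property and $\frac12\ln|\cA_1|\le h(X)\le\bar h$, each of whose minimal subsystems is contained in a member of $\mathscr C$.
\end{proposition}

\begin{proof}
Let $S_1:=\cA_1^{\ZZ}$, and take $Z_1\in\mathscr C$ for $S_1$, any word and $\delta=\frac12$. Then $h(p_1Z_1)\ge\frac12\ln|\cA_1|$. Fix $z^*\in Z_1$, and let $w_k$ be the word of $p_kz^*$ on $[-k,k]$.

For $k\ge2$, apply Lemma \ref{leminter} to
$$S=S_{k-1}\times\cA_k^{\ZZ},\qquad S^\circ=p_k(Z_1\cup\dots\cup Z_{k-1}),\qquad w=w_k.$$
This gives $S_k$ with $0<h(S_k)<\bar h$. Then take $Z_k\in\mathscr C$ for $S_k$, $w_k$ and $\delta=\frac1{k+1}$. Put $X:=\bigcap_kp_k^{-1}S_k$. It contains every $Z_k$, and $h(X)=\sup_kh(p_kX)\le\bar h$.

Let $\delta_2,\ep>0$. There is $J$ such that, for all large $k$, points whose first $k$ rows agree on $[-J,J]$ are $\ep$-close. Fix such a $k$ with $\frac{2J+1}{k+1}<\delta_2$, and let $g$ be the gap of $S_k$. Given $x_0,x_1,\ldots\in X$ and $n>g$, some $y\in S_k$ shows the word of $p_kx_i$ on $[0,n-g)$ starting at position $in$, for every $i$. Some $z\in Z_k$ has $p_kz=y$ outside a fixed periodic set of density at most $\frac1{k+1}$. The number of $j\in[0,n)$ with $d(\sigma^{in+j}z,\sigma^jx_i)>\ep$ is therefore at most $\frac{2J+1}{k+1}n+C$, where $C$ depends only on $k$ and $J$. This proves the approximate product property, with $t_i=in$.

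Let $W\subset X$ be minimal. If $w_k\in\cL(p_kW)$ for infinitely many $k$, then $z^*\in W$, so $W\subset Z_1$. Otherwise there is $k_0\ge2$ such that $p_kW$ avoids $w_k$ for all $k\ge k_0$. Then $p_kW\subset p_k(Z_1\cup\dots\cup Z_{k-1})$ for these $k$. Moreover $p_kW$ misses $p_kZ_j$ for $k_0\le j<k$, because every point of $p_jZ_j$ contains $w_j$. Hence $W\subset Z_1\cup\dots\cup Z_{k_0-1}$, and by minimality $W$ lies in one of these sets.
\end{proof}

Dense subshifts come from the following standard type of coding; compare \cite{Bu}. Let $S$ have specification and positive entropy, and let $w\in\cL(S)$ and $\delta>0$. As $S$ also has a periodic point, it has two ergodic measures that differ on the cylinder of some word $p$. Choose a synchronizing word $s$ containing $w$ with $|s|\ge|p|$. Using long typical words for the two measures, choose $c_0,c_1\in\cL(S)$ of equal length, both beginning and ending with $s$, that contain different numbers of occurrences of $p$.

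Let $A:=\cL_m(S)$. For $a\in A$ fix words $g_a,g_a'$ of length $g$ with $sg_aag_a's\in\cL(S)$, and put
$$\varkappa(a,i):=c_i\,g_a\,a\,g_a',\qquad(a,i)\in A\times\{0,1\}.$$
These words are distinct, have a common length $\ell$, and can be freely concatenated in $S$. Take $m$ so large that $m\ge(1-\delta)\ell$. For a subshift $E\subset(A\times\{0,1\})^{\ZZ}$, let $\varkappa(E)\subset S$ consist of all shifts of the coded points. It has the following properties.
\begin{enumerate}
\item[(C1)] Every point of $\varkappa(E)$ contains $w$. If $E$ projects onto $A^{\ZZ}$, then $\varkappa(E)$ is $\delta$-dense in $S$.
\item[(C2)] $\varkappa(E)$ is an at most $\ell$-to-one factor of the tower of height $\ell$ over $E$. So each of its minimal subsystems is $\varkappa(W)$ for a minimal $W\subset E$, and has entropy $h(W)/\ell$.
\item[(C3)] Replacing one letter $(a,0)$ by $(a,1)$ in a word changes the number of occurrences of $p$ in its code by a fixed nonzero integer.
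\end{enumerate}

\subsection{Missing a null set}

\begin{lemma}\label{lemgadget}
Let $A$ be a finite alphabet and $N'\ni0$ a null set. There is a subshift $E\subset(A\times\{0,1\})^{\ZZ}$ projecting onto $A^{\ZZ}$ such that, for each minimal $W\subset E$:
\begin{enumerate}
\item $h(W)\notin N'$;
\item there is $\theta>0$ such that, for infinitely many $n$, $\cL_n(W)$ contains two words with the same first coordinate whose numbers of $1$'s differ by at least $\theta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $n_0=L_0=1$. Given $n_k$ and $L_k$, put $q_k:=|A|^{n_k}2^{L_k}$ and choose $m_k\ge2^{k+2}q_k$ with
\begin{equation}\label{eqmk}
2^{|A|^{n_k}}\bigl(m_k|A|^{n_k}\bigr)^{q_k}<2^{m_k}.
\end{equation}
Put $n_{k+1}:=m_kn_k$ and $L_{k+1}:=(m_k-q_k)L_k$. Then $L_k/n_k$ decreases to a limit $\zeta\ge\frac12$.

Choose an open set $O\supset N'$ with $\Leb(O)<\zeta\ln2$. For $t\ge0$ let
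$$\Psi(t):=\max\{s\ge0:\Leb([0,s]\setminus O)=t\},\qquad\gamma(t):=\frac{\Psi(t)-t}\zeta=\frac{\Leb([0,\Psi(t)]\cap O)}\zeta.$$
Then $\Psi(t)\notin O$, and $\gamma$ is nondecreasing and right-continuous with values in $(0,\ln2)$. Let $D_t\subset\{0,1\}^{\ZZ}$ be the $\beta$-shift with $\beta=e^{\gamma(t)}$ \cite{Pa}. These subshifts increase with $t$, contain the zero sequence, and satisfy $h(D_t)=\gamma(t)$.

\emph{Blocks.} For $u\in A^{n_k}$ and $v\in\{0,1\}^{L_k}$ we define a \emph{$k$-block} $b_k(u,v)$, a word over $A\times\{0,1\}$ with first coordinate $u$. Let $b_0(u,v):=(u,v)$.

Now let $u=u_1\cdots u_{m_k}$ with $u_i\in A^{n_k}$. Let $F(u)$ be the set of words that appear at least $2^{L_k}$ times among the $u_i$. Fewer than $q_k$ indices have $u_i\notin F(u)$, so $F(u)\ne\emptyset$. Put
$$\tau(u):=\frac1{n_k}\ln\bigl(2|F(u)|\bigr).$$
Depending only on $u$, choose exactly $q_k$ \emph{reserved} indices $i$ and words $v_i\in\cL_{L_k}(D_{\tau(u)})$ for them, such that the reserved pairs $(u_i,v_i)$ include all of $F(u)\times\cL_{L_k}(D_{\tau(u)})$. Given $v\in\{0,1\}^{L_{k+1}}$, cut it into consecutive words $v_i$ of length $L_k$, one for each unreserved index. Put
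$$b_{k+1}(u,v):=b_k(u_1,v_1)\cdots b_k(u_{m_k},v_{m_k}).$$
By induction, the second coordinate of $b_k(u,v)$ shows the letters of $v$ at positions that depend only on $u$, and its other letters depend only on $u$.

Let $E$ be the set of sequences that can be cut into $k$-blocks for every $k$. It is a subshift, and by compactness it projects onto $A^{\ZZ}$. Let $W\subset E$ be minimal, let $Y\subset A^{\ZZ}$ be its projection, and let $t:=h(Y)$. We show that $h(W)=\Psi(t)$, which gives (1).

\emph{Upper bound.} Fix $s>t$. There is $k_0$ such that $\tau(u)\le s$ for all $k\ge k_0$ and $u\in\cL_{n_{k+1}}(Y)$, since $F(u)\subset\cL_{n_k}(Y)$. Call $b_k(u,v)$ \emph{cheap} if $u\in\cL(Y)$ and $v\in\cL(D_s)$. For $k\ge k_0$, the reserved $k$-blocks of any $(k+1)$-block in $\cL(W)$ are cheap. Moreover, a cheap $(k+1)$-block consists entirely of cheap $k$-blocks.

So for each $j\ge k_0$, $\cL(W)$ contains arbitrarily long concatenations of cheap $j$-blocks. By minimality, every word of $W$ occurs in one of them. Hence
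$$h(W)\le\frac1{n_j}\ln\bigl(|\cL_{n_j}(Y)|\,|\cL_{L_j}(D_s)|\bigr)\longrightarrow t+\zeta\gamma(s)\qquad(j\to\infty).$$
Letting $s\downarrow t$ gives $h(W)\le\Psi(t)$.

\emph{Lower bound.} Every point of $Y$ is a concatenation of first coordinates of $(k+1)$-blocks in $\cL(W)$. So there are at least $e^{tn_{k+1}}$ such first coordinates. On the other hand, a word $u\in A^{n_{k+1}}$ is determined by $F(u)$, by a list of $q_k$ pairs $(i,u_i)$ that includes all those with $u_i\notin F(u)$, and by an element of $F(u)$ for each other index. By \eqref{eqmk}, the number of $u$ with $\tau(u)\le t$ is less than
$$2^{m_k}\bigl(\tfrac12e^{tn_k}\bigr)^{m_k}=e^{tn_{k+1}}.$$
Thus some $(k+1)$-block in $\cL(W)$ has $\tau(u)>t$. Its reserved blocks include $b_k(u',v)$ for all $u'\in F(u)$ and $v\in\cL_{L_k}(D_t)$. It follows that
$$|\cL_{n_k}(W)|\ge\tfrac12e^{tn_k+\gamma(t)L_k}\qquad\text{for every }k,$$
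so $h(W)\ge\Psi(t)$.

Finally, $D_t$ has positive entropy, so it has words of every length in which the proportion of $1$'s exceeds a fixed positive number. Comparing $b_k(u',v)$ for such a word $v$ with $b_k(u',0^{L_k})$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsharp}(1)]
Take $\cA_1$ large, $|\cA_k|=1$ for $k\ge2$, and $\bar h=\infty$. Let $\mathscr C$ consist of the subshifts in which no minimal subsystem is uniquely ergodic or has entropy in $N\cup\{0\}$. Given $S$, $w$ and $\delta$, construct the coding $\varkappa$. Let $E$ be given by Lemma \ref{lemgadget} for $N'=\ell N\cup\{0\}$, and put $Z:=\varkappa(E)$.

By (C2), the minimal subsystems of $Z$ have entropies outside $N\cup\{0\}$. By (C3) and Lemma \ref{lemgadget}(2), the frequency of $p$ does not converge uniformly on any of them, so none is uniquely ergodic. Thus $Z\in\mathscr C$. By (C1), Proposition \ref{prassemble} applies.
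\end{proof}

\subsection{No subsystems of small entropy}

\begin{proof}[Proof of Theorem \ref{thsharp}(2)]
Take $\cA_k=\{0,1\}$ for all $k$ and $\bar h=4\ln2$. Fix a minimal subshift $E_0\subset\{0,1\}^{\ZZ}$ of entropy $c\in(0,\ln2)$ \cite{Gr}. Let $\mathscr C$ consist of the compact invariant sets all of whose subsystems have entropy at least $c$. We verify the hypothesis of Proposition \ref{prassemble}.

Given $k$, $S$, $w$ and $\delta$, (C1) provides a $\delta$-dense $V\subset S$ whose points all contain $w$. Enumerate as $Y_1,Y_2,\ldots$ the subshifts of finite type in $p_k\Omega$ of entropy less than $c$. Every subshift of $p_k\Omega$ of entropy less than $c$ lies in one of them. Choose $n_1<n_2<\cdots$ such that $\mathcal W_i:=\cL_{n_i}(Y_i)$ has at most $2^{n_i}$ words.

Associate to $(x,e)\in V\times E_0$ the following point of $\Omega$. Its first $k$ rows are $x$. Its row $k+i$ equals $e$ at the positions covered by an occurrence in $x$ of a word of $\mathcal W_i$, and equals $0$ elsewhere. This map is continuous and commutes with the shift. Let $Z$ be its image, so that $p_kZ=V$.

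Let $W\subset Z$ be minimal. If $h(p_kW)<c$, then $p_kW\subset Y_i$ for some $i$. Row $k+i$ then maps $W$ into $E_0$, and onto $E_0$ by minimality. In either case $h(W)\ge c$, so $Z\in\mathscr C$.

It remains to bound $h(p_{k+m}Z)$. Choose $h'$ with $\max\{h(S),3\ln2\}<h'<\bar h$, and $C\ge1$ with $|\cL_n(S)|\le Ce^{h'n}$ for all $n$. In a window of length $n$, let $J$ be the union of the occurrences in $x$ of words of $\mathcal W_1,\dots,\mathcal W_m$. A minimal family of occurrences covering $J$ covers no position more than twice. It therefore has at most $2n/n_1$ members, and it is determined by its sets of left and right endpoints. For large $n$ there are at most $e^{\theta n}$ such families, where $\theta=\theta(n_1)\to0$ as $n_1\to\infty$.

Given the family, there are at most $4^{|J|}$ choices for $x$ on $J$, at most $2^{|J|}$ choices for $e$ on $J$, and at most $C^{1+2n/n_1}e^{h'(n-|J|)}$ choices for $x$ off $J$. These data determine the first $k+m$ rows, except within $n_m$ of the ends of the window. Hence
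$$h(p_{k+m}Z)\le h'+\theta(n_1)+\frac{2\ln C}{n_1}.$$
If $n_1$ is large, this is less than $\bar h$ for every $m$. Proposition \ref{prassemble} now gives the required system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} L.~M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 647--650.

\bibitem{AOR} A.~Arbieto, P.~Oprocha and E.~Rego, \emph{Entropy flexibility of dynamical systems}, arXiv:2507.11048.

\bibitem{Be} A.~Bertrand, \emph{Specification, synchronisation, average length}, in: Coding Theory and Applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.

\bibitem{Bo} R.~Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. \textbf{164} (1972), 323--331.

\bibitem{Bu} D.~Burguet, \emph{Topological and almost Borel universality for systems with the weak specification property}, arXiv:1901.00666.

\bibitem{CKKK} M.~E. Can, J.~Konieczny, M.~Kupsa and D.~Kwietniak, \emph{Minimal and proximal examples of $\bar d$-stable and $\bar d$-approachable shift spaces}, Ergodic Theory Dynam. Systems \textbf{45} (2025).

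\bibitem{FH} D.-J. Feng and W.~Huang, \emph{Lyapunov spectrum of asymptotically sub-additive potentials}, Comm. Math. Phys. \textbf{297} (2010), 1--43.

\bibitem{Gr} C.~Grillenberger, \emph{Constructions of strictly ergodic systems. I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{25} (1973), 323--334.

\bibitem{HLT} X.~Hou, W.~Lin and X.~Tian, \emph{Bohr chaoticity, semi-horseshoes and full-entropy abundance}, arXiv:2604.05713.

\bibitem{HLTYZ} X.~Hou, W.~Lin, X.~Tian, Y.~Yuan and X.~Zhao, \emph{Conditional entropy realization and approximation by uniquely ergodic measures}, arXiv:2606.28771.

\bibitem{Ka} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{LW} F.~Ledrappier and P.~Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) \textbf{16} (1977), 568--576.

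\bibitem{LO} J.~Li and P.~Oprocha, \emph{Properties of invariant measures in dynamical systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2257--2294.

\bibitem{LT} W.~Lin and X.~Tian, \emph{Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three}, arXiv:2608.15825.

\bibitem{LCZ} Y.~Liu, E.~Chen and X.~Zhou, \emph{Katok's intermediate entropy conjecture for amenable group actions}, arXiv:2608.10889.

\bibitem{Mi} M.~Misiurewicz, \emph{Topological conditional entropy}, Studia Math. \textbf{55} (1976), 175--200.

\bibitem{OR} P.~Oprocha and E.~Rego, \emph{Local shadowing beyond global shadowing: entropy and dense manifold realizations}, arXiv:2502.10752.

\bibitem{Pa} W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem{PS} C.-E. Pfister and W.~G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.

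\bibitem{Sun} P.~Sun, \emph{Ergodic measures of intermediate entropies for dynamical systems with the approximate product property}, arXiv:1906.09862.

\bibitem{Wa} P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{ZR} W.~Zhang and X.~Ren, \emph{Ergodic measures of intermediate entropies for amenable group actions with an approximate product property}, arXiv:2610.09949.

\end{thebibliography}

\end{document}
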